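\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\su}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Lie identities on symmetric elements]{Lie identities on symmetric elements of rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary ring with involution in which $2$ is invertible. We determine when the symmetric, or the skew-symmetric, elements of $A$ are Lie solvable. We also prove that Lie nilpotence and, in odd prime characteristic, the bounded Lie Engel property pass from the symmetric elements to the subring they generate. As an application, all three properties are lifted from the symmetric elements to the whole algebra for every involution of a restricted enveloping algebra of odd characteristic.
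\end{abstract}

\subjclass[2020]{16W10, 16R50, 16S30, 17B60}

\maketitle

\section{Introduction}

Let $A$ be an associative ring with $1$ in which $2$ is invertible, and let $\ast$ be an involution of $A$. Write $A^+=\{x\in A\mid x^\ast=x\}$ and $A^-=\{x\in A\mid x^\ast=-x\}$. By a theorem of Amitsur \cite{A68}, a polynomial identity on $A^+$ or $A^-$ forces some polynomial identity on $A$. Since then, much work has gone into finding out what a specific identity on these sets says about $A$, above all for Lie solvability, Lie nilpotence and the bounded Lie Engel property.

For semiprime rings this belongs to the Lie theory developed by Herstein \cite{H69,H76}; see also \cite{GPS,LSS} and, for semiprime superalgebras, \cite{LS}. In general the prime radical is not nilpotent, and results modulo this radical are too weak to decide whether $A^+$ is Lie solvable. The question has therefore been studied for particular rings and involutions. For group algebras we refer to \cite{GS,GPS,LSS} and the monograph \cite{L10}. For the restricted enveloping algebra $u(L)$ of a restricted Lie algebra $L$ of odd characteristic, with its principal involution, it was settled by Siciliano \cite{Si} for $u(L)^-$ and by Siciliano and Usefi \cite{SU} for $u(L)^+$.

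Without an involution a general answer is known. Put $x\circ y=xy+yx$ and
$$
f=[[x_1,x_2],[x_3,x_4],x_5],\qquad g=[[x_1,x_2]\circ[x_3,x_4],x_5].
$$
A ring satisfying $f=0$ is called Lie centre-by-metabelian. Zalesskii and Smirnov \cite{ZS82}, and Sharma and Srivastava \cite{SS} when $3$ is invertible, showed that the values of $f$ generate a nilpotent ideal in every Lie solvable ring. Our main results solve the corresponding problem for all rings with involution containing $\frac12$.

\begin{thm}\label{plus}
Let $A$ be a ring with involution in which $2$ is invertible. Then the following conditions are equivalent:
\begin{enumerate}
\item[{\normalfont 1)}] $A^+$ is Lie solvable;
\item[{\normalfont 2)}] the elements $f(a_1,a_2,a_3,a_4,x)$, with $a_i\in A^+$ and $x\in A$, generate a nilpotent ideal;
\item[{\normalfont 3)}] $A$ has $\ast$-ideals $I_1,I_2,I_3$ with nilpotent intersection such that $A/I_1$ is Lie centre-by-metabelian, $(A/I_2)^-$ is commutative, and $(A/I_3)^+$ is central in $A/I_3$.
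\end{enumerate}
\end{thm}

\begin{thm}\label{minus}
Let $A$ be a ring with involution in which $2$ is invertible. Then the following conditions are equivalent:
\begin{enumerate}
\item[{\normalfont 1)}] $A^-$ is Lie solvable;
\item[{\normalfont 2)}] the subring generated by $A^-$ is Lie solvable;
\item[{\normalfont 3)}] the elements $f(a_1,a_2,a_3,a_4,x)$, with $a_i\in A^-$ and $x\in A$, generate a nilpotent ideal;
\item[{\normalfont 4)}] $A$ has $\ast$-ideals $I_1,I_2$ with nilpotent intersection such that $A/I_1$ is Lie centre-by-metabelian and $(A/I_2)^-$ is commutative.
\end{enumerate}
\end{thm}

In both theorems the nilpotency indices can be bounded in terms of the derived length of $A^+$ or $A^-$ alone. The following consequence no longer depends on the involution.

\begin{cor}\label{free}
Let $A$ be a ring in which $2$ is invertible. If $A^+$ or $A^-$ is Lie solvable for some involution, then the ideals generated by the values of $f$ and by the values of $g$ have nilpotent intersection.
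\end{cor}

The equivalence of 1) and 2) in Theorem \ref{minus} is the solvable counterpart of another result of Zalesskii and Smirnov \cite{ZS81}, by which Lie nilpotence passes from $A^-$ to the subring it generates. For symmetric elements we prove:

\begin{thm}\label{nileng}
Let $A$ be a ring with involution in which $2$ is invertible, and let $B$ be the subring generated by $A^+$.
\begin{enumerate}
\item[{\normalfont 1)}] $A^+$ is Lie nilpotent if and only if $B$ is Lie nilpotent.
\item[{\normalfont 2)}] If $A$ has prime characteristic, then $A^+$ is bounded Lie Engel if and only if $B$ is bounded Lie Engel.
\end{enumerate}
\end{thm}

When $3$ is also invertible, part 1) follows at once from the criterion of Dias Jr and Krasilnikov \cite{DK}; our contribution there is to remove this assumption. Part 2) is false in characteristic zero, as we show in Section 4.

Finally, the general theory shows that the lifting theorems of \cite{SU} hold for every involution. The involution need not preserve $L$, nor be linear over the ground field.

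\begin{thm}\label{env}
Let $L$ be a restricted Lie algebra over a field of characteristic $p>2$, and let $\ast$ be any involution of the ring $u(L)$. Then $u(L)^+$ is Lie solvable, Lie nilpotent or bounded Lie Engel if and only if $u(L)$ has the same property. Moreover, $u(L)^-$ is Lie solvable if and only if $u(L)$ is.
\end{thm}

The proofs replace prime rings by verbally prime rings, a notion due to Kemer \cite{Ke}. These detect the nilpotence of ideals of polynomial values, but they may have many nilpotent elements and ideals, so Herstein's arguments cannot be applied as they stand. Lemmas \ref{char} and \ref{sign} supply what is missing. No classification of verbally prime rings is used.

\section{Preliminaries}

All rings are associative unital algebras over $\mathbb{Z}[\frac12]$, and a subspace is a $\mathbb{Z}[\frac12]$-submodule. Commutators are left-normed. For subspaces $X,Y$, we denote by $XY$ and $[X,Y]$ the spans of the products and of the commutators, and by $\la X\ra$ the subring generated by $X$. We put
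$$
\gamma_1(X)=\delta_0(X)=X,\quad \gamma_{n+1}(X)=[\gamma_n(X),X],\quad \delta_{n+1}(X)=[\delta_n(X),\delta_n(X)].
$$
The Jacobi identity gives $[\gamma_i(X),\gamma_j(X)]\su\gamma_{i+j}(X)$. We call $X$ Lie solvable if some $\delta_n(X)$ is zero, Lie nilpotent if some $\gamma_n(X)$ is zero, and bounded Lie Engel if there is an $n$ with $(\ad x)^nX=0$ for all $x\in X$. For a subset $X$ of a restricted Lie algebra, $X_p$ is the restricted subalgebra it generates, and $X$ is $p$-nilpotent if $x^{[p]^m}=0$ for a fixed $m$ and all $x\in X$.

Besides the classical theorems of Kaplansky and Posner, we use the following results.

\begin{thm}[\cite{A68}]\label{amitsur}
An algebra with involution over a field satisfies a polynomial identity if its symmetric elements do.
\end{thm}

\begin{thm}[Razmyslov--Kemer--Braun, see \cite{Br}]\label{rkb}
The Jacobson radical of a finitely generated PI-algebra over a field is nilpotent.
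\end{thm}

\begin{thm}[\cite{Pa,Pe}, in the form of {\cite[Theorem 2.2]{SU}}]\label{pp}
If $u(L)$ satisfies a polynomial identity, then $L$ has a restricted ideal $N$ of finite codimension such that $[N',N]=0$ and $N'$ is finite-dimensional and $p$-nilpotent.
\end{thm}

\begin{thm}[\cite{RS}]\label{rs}
Let $p>2$. Then $u(L)$ is Lie solvable if and only if $L'$ is finite-dimensional and $p$-nilpotent, and it is Lie nilpotent if and only if, in addition, $L$ is nilpotent. It is bounded Lie Engel if and only if $L$ is nilpotent, $L'$ is $p$-nilpotent, and $L$ has a restricted ideal $N$ with $L/N$ and $N'$ finite-dimensional.
\end{thm}

The next lemma goes back to Herstein \cite{H69}.

\begin{lem}\label{her}
Let $V$ be a Lie ideal of a ring $A$ and let $I$ be the ideal generated by $[V,V]$. Then $I\su V+V^2$ and $[I,A]\su V$. If $A$ has an involution, then $A^++[A^+,A^+]$ and $(A^-)^2$ are Lie ideals of $A$.
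\end{lem}
\Proof Let $v,w\in V$ and $x,y\in A$. As $[vw,x]=[v,wx]+[w,xv]$, we have $[V+V^2,A]\su V$. Also $[v,w]x=[v,wx]-w[v,x]\in V+V^2$, and so
$$y[v,w]x=[v,w]xy+[y,[v,w]x]\in V+V^2.$$
The last assertion follows from $[A^+,A^-]\su A^+$, $[A^+,A^+]\su A^-$, $A^+\circ A^-\su A^-$ and the formula $[kk',s]=k(k'\circ s)-(k\circ s)k'$. \qed

Let $\Fr$ be the free ring with involution on countably many variables. An ideal of $\Fr$ is \emph{verbal} if it is invariant under $\ast$ and under all $\ast$-endomorphisms. If $P$ is such an ideal and $R=\Fr/P$, we define verbal subspaces of $R$ in the same way. Thus $R^+$ and $R^-$ are verbal, and if $X,Y$ are verbal then so are $X\cap Y$, $[X,Y]$, $X^2$ and $RXR$. We call $R\neq0$ \emph{verbally prime} if the product of any two nonzero verbal ideals is nonzero. For a set $\Sigma\su\Fr$, we write $\Sigma(A)$ for the $\ast$-ideal generated by the values of $\Sigma$ on $A$.

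\begin{lem}\label{red}
Let $\Gamma\su\Fr$ and let $\Sigma_1,\ldots,\Sigma_r$ be finite subsets of $\Fr$. Suppose that every verbally prime ring $R$ with $\Gamma(R)=0$ has $\Sigma_i(R)=0$ for some $i$. Then there is an $m$ such that $\big(\bigcap_i\Sigma_i(A)\big)^{m}=0$ for every ring with involution $A$ with $\Gamma(A)=0$.
\end{lem}
\Proof Put $\Pi=\Sigma_1(\Fr)\cdots\Sigma_r(\Fr)$. A verbal ideal contains $\Pi^n$ if and only if it contains the finitely many polynomials $h_1y_1h_2\cdots y_{rn-1}h_{rn}$. Here $h_j\in\Sigma_i\cup\Sigma_i^\ast$ for $j\equiv i \pmod r$, the $h_j$ are written in disjoint sets of variables, and the $y_j$ are further variables.

Suppose that $\Gamma(\Fr)$ contains no power of $\Pi$. By the finiteness just noted and Zorn's Lemma, there is a verbal ideal $P\supseteq\Gamma$ maximal with this property. Every larger verbal ideal contains a power of $\Pi$, so $\Fr/P$ is verbally prime. Then $\Pi\su\Sigma_i(\Fr)\su P$ for some $i$, a contradiction. Hence $\Pi^n\su\Gamma(\Fr)$ for some $n$, and we can take $m=rn$. \qed

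\begin{lem}\label{ann}
Let $R$ be verbally prime, with centre $Z$, and let $X\ne0$ be a verbal subspace.
\begin{enumerate}
\item[{\normalfont 1)}] If $XRa=0$ or $aRX=0$, then $a=0$. In particular, if $X\su Z$ and $Xa=0$, then $a=0$.
\item[{\normalfont 2)}] The centralizer of $X$ is verbal. If $X$ is an ideal, its centralizer is $Z$.
\end{enumerate}
\end{lem}
\Proof Let $Y=\{a\mid XRa=0\}$, an ideal of $R$. Let $a\in Y$, $x\in X$, $r\in R$, and let $\varphi$ be a $\ast$-endomorphism. Take a copy $x'\in X$ of $x$ in variables not occurring in $a$, and a further variable $y$. Specializing the relation $x'ya=0$ gives $xr\varphi(a)=0$. Thus $Y$ is invariant under $\ast$-endomorphisms. The same argument shows that the centralizer of $X$ is verbal.

Put $I=RXR$ and $J=YI$. Since $J^2=0$, the verbal ideal $J+J^\ast$ is nilpotent, hence zero. So $IY^\ast=J^\ast=0$, that is, $Y^\ast\su Y$. Therefore $Y$ is verbal, and $IY=0$ gives $Y=0$. The case $aRX=0$ follows by applying $\ast$.

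Finally, if $a$ centralizes the ideal $X$, then $[a,r]x=[a,rx]-r[a,x]=0$ for all $r\in R$ and $x\in X$. Hence $a\in Z$ by 1). \qed

We shall use Lemma \ref{ann} freely.

\section{Proofs of the main results}

Up to and including Proposition \ref{vpnil}, $R$ is a verbally prime ring with centre $Z$, and $S=R^+$, $K=R^-$.

Suppose that $u,v\in R$ satisfy $[u,[v,R]]=0$. Applying $\ad u\ad v$ to $xy$ gives $[u,x][v,y]+[v,x][u,y]=0$. Replacing $y$ by $ry$, we obtain
\begin{equation}\label{swap}
[u,x]\,r\,[v,y]+[v,x]\,r\,[u,y]=0\qquad(x,r,y\in R).
\end{equation}

\begin{lem}\label{char}
Let $U$ be a verbal subspace with $[U,[U,R]]=0$, and let $G$ be a subspace with $[G,U]\su U$. Then $[[G,G],U]\su Z$.
\end{lem}
\Proof Let $\mathcal N$ consist of all $\sum u_i\otimes v_i\in U\otimes U$ such that $\sum[u_i,x]r[v_i,y]=0$ for all $x,r,y\in R$. For $a\in G$, consider the operators $\alpha_a=\ad a\otimes1$ and $\beta_a=1\otimes\ad a$. We have
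$$
\sum[[a,u_i],x]\,r\,[v_i,y]=\sum[a,u_i]\,xr\,[v_i,y]-x\sum[a,u_i]\,r\,[v_i,y],
$$
so $\mathcal N$ is invariant under $\alpha_a$. Similarly, it is invariant under $\beta_a$.

By \eqref{swap}, the flip $\tau:u\otimes v\mapsto v\otimes u$ induces $-1$ on $M=(U\otimes U)/\mathcal N$. Therefore $\beta_a=\tau\alpha_a\tau=\alpha_a$ on $M$. It follows that $[\alpha_a,\alpha_b]=[\alpha_a,\beta_b]=0$ on $M$ for all $a,b\in G$. This means that
$$[[[a,b],u],x]\,R\,[U,R]=0\qquad(u\in U,\ x\in R).$$
If $[U,R]\neq0$ the claim follows from Lemma \ref{ann}, and otherwise it is trivial. \qed

\begin{lem}\label{sign}
Let $X$ be a verbal subspace with $\gamma_3(X)\su Z$. Suppose that, for all $u\in[X,X]$ and $a,b\in X$, the element $e=[u,a]b+[u,b]a$ satisfies $[e,X,X]=0$. Then $\gamma_3(X)=0$.
\end{lem}
\Proof Consider $\Phi=[a_1,a_2,a_3][b_1,b_2,b_3]$ as a function of six arguments in $X$. Take $u=[a_1,a_2]$. The relation $[e,X,X]=0$ says that $\Phi$ changes sign under the transposition $(a_3\,b_1)$. Its consequence $[[X,X],e]=0$ says the same about $(a_3\,b_3)$. The two factors of $\Phi$ commute, so $\Phi$ also changes sign under $(b_3\,a_1)$, and it clearly does so under $(a_1\,a_2)$ and $(b_1\,b_2)$.

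These five transpositions generate the symmetric group on the six arguments. Interchanging the two factors is an odd permutation which fixes $\Phi$. Hence $\Phi=0$. So the central verbal subspace $\gamma_3(X)$ has square zero, and it must vanish. \qed

\begin{lem}\label{abel}
If $R$ has a non-central verbal Lie ideal $V$ with $[V,V]=0$, then $\delta_2(R)\su Z$.
\end{lem}
\Proof The centralizer $C$ of $V$ is a verbal subring and a Lie ideal, and it contains $V$. By Lemma \ref{her}, it contains the ideal generated by $[C,C]$. As $V$ is not central, this ideal is zero. Thus $[C,[C,R]]=0$, and Lemma \ref{char} gives $[C,X]\su Z$, where $X=[R,R]$. By the Jacobi identity, $\delta_2(R)=[X,X]$ centralizes $C$. Hence $[X,X]\su C$ and $\gamma_3(X)\su Z$.

Let $u,a,b,e$ be as in Lemma \ref{sign}, and let $v\in V$. All commutators in
$$[v,e]=[u,a][v,b]+[u,b][v,a]$$
are central, so $[v,e]=0$ by \eqref{swap}. Thus $e\in C$ and $[e,X,X]=0$. Lemma \ref{sign} now shows that $\delta_2(R)$ centralizes $X$. By Lemma \ref{her}, it then centralizes the ideal generated by $[X,X]=\delta_2(R)$. Therefore $\delta_2(R)\su Z$. \qed

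\begin{lem}\label{solv}
If $R$ is Lie solvable, then $\delta_2(R)\su Z$.
\end{lem}
\Proof We may assume that $R$ is not commutative. Let $V$ be the last non-central term of the derived series, and put $W=[V,V]\su Z$. If $W=0$, we apply Lemma \ref{abel}. Otherwise, Lemma \ref{her} gives $W[R,R]=[WR,R]\su V$. Hence $W^2\delta_2(R)\su[V,V]\su Z$, and so $W^2[\delta_2(R),R]=0$. The claim follows. \qed

\begin{prop}\label{tri}
If $S$ is Lie solvable, then one of the following holds:
$$
{\rm(I)}\ \ \delta_2(R)\su Z;\qquad {\rm(II)}\ \ [K,K]=0\ \text{ and }\ K^2\su Z;\qquad {\rm(III)}\ \ S\su Z.
$$
\end{prop}
\Proof Suppose that none of them holds. By Lemmas \ref{abel} and \ref{solv}, $R$ is not Lie solvable and every verbal Lie ideal $V$ with $[V,V]=0$ is central.

We first observe that $Z\cap K=0$. Indeed, let $w$ be the multilinear word whose vanishing on $S$ expresses that $\delta_n(S)=0$, and evaluate it at elements of $S\cup K$. Multiplying each skew argument by an element of $Z\cap K$ makes all arguments symmetric. So a power of $Z\cap K$ annihilates the value. If $Z\cap K\ne0$, then $w$ vanishes on $R=S+K$, a contradiction.

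Next, $[S,S]\neq0$, for otherwise $S$ is a Lie ideal and (III) holds. Also $[K^2,K^2]\neq0$, for otherwise $K^2\su Z$ and $[K,K]\su Z\cap K=0$, which is (II). By Lemma \ref{her}, $\la K\ra$ contains a nonzero verbal ideal $I$. This has two consequences:
\begin{enumerate}
\item[(a)] the centralizer of $K$ is $Z$;
\item[(b)] a nonzero verbal subspace $X$ with $[X,K]\su X$ has zero left and right annihilators.
\end{enumerate}
To see (b), note that $X\la K\ra\su\la K\ra X$. So $Xa=0$ implies $XRIa=0$, whence $Ia=0$ and $a=0$. The other side follows by applying $\ast$.

Let $U$ be the last nonzero term of the series $\delta_n(S)$. Then $U$ is verbal, $U\su K$, $[U,K]\su U$ and $[U,U]=0$. Moreover $[U,K]\neq0$, by (a) and $Z\cap K=0$. So (b) applies to both $U$ and $[U,K]$. Put $T=U^2$, a verbal subspace of $S$ with $[T,K]\su T$. For $u,v\in U$ and $s\in S$ we have
$$
2[uv,s]=[u\circ v,s]=[u,v\circ s]+[v,u\circ s]\in U.
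$$
Thus $[T,R]\su U+T$, and so $[U,[T,R]]=0$.

We claim that $T\su Z$. Suppose not. By \eqref{swap},
$$[u,x]\,r\,[t,y]+[t,x]\,r\,[u,y]=0\qquad(u\in U,\ t\in T).$$
Multiply this on the left by $v\in U$, and subtract the same relation with $vr$ in place of $r$. Since $[v,[t,x]]=0$, we obtain $[v,[u,x]]\,R\,[T,R]=0$. Therefore $[U,[U,R]]=0$, and Lemma \ref{char} yields $[U,[K,K]]\su Z\cap K=0$. Now let $k,k'\in K$, $t\in T$ and $u\in U$. As $k'\circ t\in K$, we get
$$
0=[u,[k,k'\circ t]]=\big[u,\,[k,k']\circ t+k'\circ[k,t]\big]=2[u,k'][k,t].
$$
By (b), applied to $[U,K]$, we have $[K,T]=0$. Then $T\su Z$ by (a), a contradiction. This proves the claim.

Finally, for $u,v,w\in U$ and $r\in R$, the centrality of $vw$ and $uw$ gives
\begin{equation}\label{rank}
(urv-vru)w=(uvw-vuw)r=0.
\end{equation}
Hence $urv=vru$, by (b). For $k\in K$ it follows that $[u,k]v=[v,k]u=u[v,k]$. Therefore $2[u,k]v=[uv,k]=0$, and (b) forces $[U,K]=0$. This contradiction completes the proof. \qed

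\begin{lem}\label{hall}
In cases {\rm(II)} and {\rm(III)}, $R$ satisfies $g=0$. In case {\rm(II)}, we also have $krk'=k'rk$ for all $k,k'\in K$ and $r\in R$.
\end{lem}
\Proof In case (III), $[R,R]\su K$ and $K\circ K\su S\su Z$, so $g=0$.

Consider case (II). If $K=0$ then $R$ is commutative, so let $K\ne0$. Then $K^2\neq0$, since otherwise the formula $ksk'=(k\circ s)k'-skk'$ would give $KRK=0$. The computation \eqref{rank} shows that $(krk'-k'rk)K^2=0$, whence $krk'=k'rk$. Consequently,
$$[k,s]\circ k'=(ksk'-k'sk)+(k'ks-skk')=0\qquad(s\in S).$$
So every $w\in[K,S]\circ[K,S]$ is symmetric and commutes with $K$. Then $wK\su K$ and $wK^2\su K^2\su Z$, which gives $w\in Z$. As $[R,R]\su K+[K,S]$, we conclude that $[R,R]\circ[R,R]\su Z$. \qed

\begin{prop}\label{vpnil}
If $S$ is Lie nilpotent, then $\gamma_3(S)=0$.
\end{prop}
\Proof Let $W=\gamma_c(S)$ be the last nonzero term, and suppose that $c\geq3$. By Lemma \ref{her}, $\la S\ra$ contains the nonzero verbal ideal generated by $[S,S]$. Hence $W\su Z$. For $u\in\gamma_{c-1}(S)$ and $a,b\in S$ we have
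\begin{equation}\label{cen}
2\big([u,a]b+[u,b]a\big)=[u,a\circ b]\in W\su Z.
\end{equation}
Take $b\in\gamma_3(S)\su S$. Then $[u,b]=0$, so $W\gamma_3(S)\su Z$. It follows that $\gamma_3(S)\su Z$ and $c=3$. But now \eqref{cen} and Lemma \ref{sign} give $\gamma_3(S)=0$, a contradiction. \qed

We can now pass to arbitrary rings.
\smallskip

\noindent{\sl Proof of Theorem \ref{plus}.}
Suppose that $\delta_n(A^+)=0$, and let $\Gamma$ be the $\ast$-identity expressing this. Put $k_i=x_i-x_i^\ast$ and
$$
\Sigma_1=\{f\},\qquad \Sigma_2=\{k_1x_3k_2-k_2x_3k_1\},\qquad \Sigma_3=\{[x_1+x_1^\ast,x_2]\}.
$$
By Proposition \ref{tri} and Lemma \ref{hall}, the hypothesis of Lemma \ref{red} is satisfied. Hence the ideals $I_i=\Sigma_i(A)$ have nilpotent intersection, of index bounded in terms of $n$. Setting $x_3=1$ in $\Sigma_2$ shows that $(A/I_2)^-$ is commutative. So 1) implies 3).

If 3) holds, the elements in 2) lie in each $I_i$; for $I_2$, use $[A^+,A^+]\su A^-$. Thus 2) holds. Finally, if these elements generate a nilpotent ideal $N$, then $\delta_{3+j}(A^+)\su N^{2^j}$ for all $j$, and 1) follows. \qed

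\noindent{\sl Proof of Theorem \ref{minus}.}
Let $R$ be verbally prime with $R^-$ Lie solvable. Then $R^+$ is Lie solvable, because $[R^+,R^+]\su R^-$. In case (III) of Proposition \ref{tri} we have $[R,R]\su R^-$, so Lemma \ref{solv} shows that (I) holds. Therefore Lemma \ref{red} applies to $\Sigma_1$ and $\Sigma_2$, and 1) implies 4).

If 4) holds, then $I_1\cap I_2$ contains both $\delta_3(\la A^-\ra)$ and the elements in 3). This gives 2) and 3). Each of these implies 1), as before. \qed

\noindent{\sl Proof of Corollary \ref{free}.}
In both cases $A^+$ is Lie solvable. By Proposition \ref{tri} and Lemma \ref{hall}, we can apply Lemma \ref{red} to the sets $\{f\}$ and $\{g\}$. \qed

For the bounded Lie Engel property we need two more lemmas.

\begin{lem}\label{affine}
Let $q$ be a power of the odd prime $p$. Let $R$ be a finitely generated $\F_p$-algebra with involution in which $s^q$ is central for all $s\in R^+$. Then $[R^+,R]$ generates a nilpotent ideal.
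\end{lem}
\Proof By Theorems \ref{amitsur} and \ref{rkb}, $R$ is PI and its Jacobson radical is nilpotent. Its primitive images are finite simple rings, by Kaplansky's Theorem, the Artin--Tate Lemma and the Nullstellensatz. So it suffices to show that the symmetric elements are central in $\bar R=R/(\mathfrak m\cap\mathfrak m^\ast)$, for every maximal ideal $\mathfrak m$.

The central symmetric elements of $\bar R$ form a finite field. For symmetric $s$ we can thus write $s^q=z^q$ with $z$ in this field, and then $s-z$ is nilpotent. In particular, $s$ is invertible or nilpotent. It remains to rule out nonzero symmetric nilpotent elements.

Let $a$ be such an element with $|a\bar R|$ minimal. As $a^2\bar R$ is properly contained in $a\bar R$, we have $a^2=0$. Since $\bar R$ is semisimple, there is $b$ with $aba=a$. Replacing $b$ first by $\frac12(b+b^\ast)$ and then by $bab$, we may assume that $b$ is symmetric and $bab=b$. Then $|b\bar R|=|a\bar R|$. So $b$ is not invertible, hence nilpotent, and $b^2=0$ by minimality. Now $(a+b)^3=a+b$, so $a+b=(a+b)^q$ is central. Thus $ab=ba$ and $a=a^2b=0$, a contradiction. \qed

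\begin{lem}\label{power}
Let $A$ be a ring with involution of characteristic $p>2$ such that $A^+$ is bounded Lie Engel. Let $I$ be the ideal generated by $[A^+,A^+]$. Then there is a power $Q$ of $p$ such that:
\begin{enumerate}
\item[{\normalfont 1)}] $s^Q$ is central for all $s\in A^+$;
\item[{\normalfont 2)}] $x^{2Q}-(x+x^\ast)^Qx^Q+(x^\ast x)^Q=0$ for all $x\in A$;
\item[{\normalfont 3)}] $s^Q=t^Q$ whenever $s,t\in A^+$ and $t-s\in I$.
\end{enumerate}
In particular, $A$ satisfies the identity
\begin{equation}\label{eng}
[x^Q,[x^Q,y]^2]=0.
\end{equation}
\end{lem}
\Proof Suppose that $(\ad s)^nA^+=0$ for all $s\in A^+$. Since $[s,A^-]\su A^+$, we have $(\ad s)^{n+1}=0$. So $s^q$ is central, where $q>n$ is a power of $p$. Let $R$ be the relatively free $\F_p$-algebra with involution on $4q+1$ generators defined by the identity $[(x+x^\ast)^q,y]=0$. Let $J$ be the ideal generated by $[R^+,R]$. By Lemma \ref{affine}, $J^{q'}=0$ for some power $q'$ of $p$. Put $Q=qq'$. Then 1) holds.

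We always have $x^2-(x+x^\ast)x+x^\ast x=0$, and the two coefficients are central in $R/J$. Therefore $x^{2q}-(x+x^\ast)^qx^q+(x^\ast x)^q\in J$ for $x\in R$. The three terms commute, so taking the $q'$th power gives 2) in $R$, and hence in $A$.

For 3), write $t-s=j_1+\cdots+j_N$, where $j_i=h_i+h_i^\ast$ and $h_i=a_i[s_i,t_i]b_i$ with $s_i,t_i\in A^+$. For $T\su\{1,\ldots,N\}$, consider the central element
$$\varphi(T)=\Big(s+\sum_{i\in T}j_i\Big)^q-s^q.$$
If $|T|\leq q$, then $\varphi(T)$ is the image of an element of $J$ under a homomorphism $R\to A$, and so $\varphi(T)^{q'}=0$. Now expand $t^q-s^q$ into monomials in $s$ and the $j_i$, and group them according to the set of indices $i$ which occur. Each such set has at most $q$ elements. By inclusion--exclusion, $t^q-s^q$ is an integral linear combination of the $\varphi(T)$ with $|T|\le q$. Hence $t^Q-s^Q=(t^q-s^q)^{q'}=0$.

Finally, put $w=x^Q$ and $v=[w,y]$. Commuting 2) with $y$ gives $w\circ v=(x+x^\ast)^Qv$. Therefore $[w,v^2]=[w\circ v,v]=0$. \qed

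\noindent{\sl Proof of Theorem \ref{nileng}.}
Only the necessity requires proof. Put $S=A^+$ and $Y=[S,S]$, and let $I$ be the ideal of $A$ generated by $Y$. By Lemma \ref{her} we have $I\su B$. As $S^2\su S+Y$, it follows that $B=S+I$.

1) Suppose that $\gamma_{c+1}(S)=0$. By Proposition \ref{vpnil} and Lemma \ref{red}, the ideal $N\su I$ of $A$ generated by $\gamma_3(S)$ is nilpotent. The image of $Y$ in $B/N$ is central. Thus $Y^2\su S+N$, so $S+YS+N$ is closed under right multiplication by $S$. Hence $B=S+YS+N$.

Let $M$ be one of the $B/N$-bimodules $B/N$ and $N^i/N^{i+1}$. For $b\in B$, denote by $l_b$ and $r_b$ the left and right multiplications on $M$, and put $D_b=l_b-r_b$. Since $[A,S]\su\gamma_1(S)+\gamma_2(S)$, any product of $c+1$ operators $D_s$ with $s\in S$ is zero. The same then holds for the operators $D_y$ with $y\in Y$, as these are sums of commutators $[D_s,D_t]$. Moreover, $l_y$ and $D_y$ commute with all $l_b$ and $r_b$, and
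$$D_{ys}=l_yD_s+r_sD_y.$$
So a product of $(c+1)^2$ operators $D_b$ is a sum of products of $(c+1)^2$ factors of the forms $D_s$, $l_yD_s$ and $r_sD_y$. Each of these products has either $c+1$ factors of the last form, or $c+1$ consecutive factors of the first two forms. In both cases it is zero. As $N$ is nilpotent, $B$ is Lie nilpotent.

2) Take $Q$ as in Lemma \ref{power}. Let $x\in B$ and $s=\frac12(x+x^\ast)$. Then $x-s\in I$ and $x^\ast x-s^2\in I$, so $(x^\ast x)^Q=s^{2Q}$. Since $2^Q=2$ in $A$, part 2) of that lemma becomes $(x^Q-s^Q)^2=0$. Hence $x^{pQ}=s^{pQ}$ is central, that is, $(\ad x)^{pQ}=0$. \qed

We turn to restricted enveloping algebras. Corollary \ref{free} and \eqref{eng} provide ordinary polynomial identities, so the involution plays no further part. In the next two propositions, $L$ is a restricted Lie algebra over a field $\F$ of characteristic $p>2$.

\begin{prop}\label{engL}
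If $u(L)$ satisfies \eqref{eng} for some power $Q$ of $p$, then $u(L)$ is bounded Lie Engel.
\end{prop}
\Proof For $x,y\in L$, the elements $v=[x^Q,y]$ and $v'=[x^Q,v]$ lie in $L$, and $v\circ v'=0$ by \eqref{eng}. As $p>2$, the PBW Theorem forces $v'=0$. So $(\ad x)^{2Q}=0$ on $L$.

Take $N$ as in Theorem \ref{pp}. By Engel's Theorem, $L/N$ is nilpotent. On each of $N/N'$ and $N'$, the algebra $L$ acts through a finite-dimensional Lie algebra of nilpotent operators. The associative algebra generated by these operators is finite-dimensional, and hence nilpotent by Engel's Theorem. Thus $L$ is nilpotent, of class $c$, say.

By Theorem \ref{rs}, it remains to show that $L'$ is $p$-nilpotent. We argue by induction on $c$, along the lines of \cite[Proposition 3.5]{SU}. Let $c\geq2$ and $z=[x,y]$, where $x\in L$ and $y\in\gamma_{c-1}(L)$. Then $z$ is central and $[xy,x]=-xz$. So $w=(xy)^Q$ satisfies $[w,x]=-xz^Q$, and \eqref{eng} gives
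$$0=[w,x^2z^{2Q}]=-2x^2z^{3Q}.$$
Hence $x^2z^{pQ}=0$. If $z^{pQ}\neq0$, then $x$ is not central, so $x$ and $z^{pQ}$ are linearly independent elements of $L$. This contradicts the PBW Theorem. Thus $z^{pQ}=0$, and the central restricted ideal $\gamma_c(L)_p$ is $p$-nilpotent. The induction hypothesis, applied to $L/\gamma_c(L)_p$, finishes the proof. \qed

\begin{prop}\label{solvL}
If $u(L)$ satisfies a multilinear identity $w(y_1,\ldots,y_d)=0$ which fails in $M_3(\F)$, then $u(L)$ is Lie solvable.
\end{prop}
\Proof We may assume that $\F$ is algebraically closed.

We first show that $u(L)$ is commutative modulo every prime ideal $P$. By Posner's Theorem, $u(L)/P$ embeds in, and spans, a matrix algebra $M_n(\Omega)$ over an algebraically closed field $\Omega\supseteq\F$. Since $w$ is an identity of $u(L\otimes\Omega)$, we have $n\leq2$. Suppose that $n=2$. The traceless parts of the images of the elements of $L\otimes\Omega$ form a subalgebra of $\mathfrak{sl}_2(\Omega)$ acting irreducibly on $\Omega^2$. As $p>2$, every proper subalgebra of $\mathfrak{sl}_2(\Omega)$ has a common eigenvector, so this subalgebra is $\mathfrak{sl}_2(\Omega)$. The adjoint action on it is then a $3$-dimensional irreducible restricted representation of $L\otimes\Omega$. So $M_3(\Omega)$ satisfies $w=0$, a contradiction.

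Thus the commutator ideal of $u(L)$ is nil, and every element of $(L')_p$ is $p$-nilpotent. If $L'$ is finite-dimensional, it follows that $(L')_p$ is finite-dimensional and $p$-nilpotent, and Theorem \ref{rs} applies.

Suppose then that $L'$ is infinite-dimensional. Take $N$ as in Theorem \ref{pp}. Factoring out the finite-dimensional ideal $(N')_p$, we may assume that $N$ is abelian. Then $[h,N]$ is infinite-dimensional for some $h\in L$. Some nonzero $p$-polynomial in $h$ lies in $N$, so $\ad h$ is algebraic on $N$. Consider its Jordan decomposition. After rescaling $h$, we find infinitely many disjoint sets $B_i\su N$, with linearly independent union, which are all of one of the following forms:
\begin{enumerate}
\item[(a)] $B_i=\{x_i\}$ and $[h,x_i]=x_i$;
\item[(b)] $B_i=\{x_i,z_i\}$, $[h,x_i]=z_i$ and $[h,z_i]=0$.
\end{enumerate}
The powers $h^b$ with $b<dp$ are linear combinations of PBW monomials in a basis of a finite-dimensional subspace $H$ of $\{h\}_p$. Discarding finitely many $B_i$, we may assume that their union is linearly independent modulo $H$.

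Consider the following operators on $\F[t]/(t^p-1)$. Let $\bar x$ be multiplication by $t$, and let $\bar z=1$. Let $\bar h=t\frac{d}{dt}$ in case (a) and $\bar h=\frac{d}{dt}$ in case (b). They satisfy the same commutation relations as $x_i,z_i,h$, and the operators $\bar x^a\bar h^b$ with $0\le a,b<p$ span $M_p(\F)$. As $p\geq3$, we can choose $0\le a_j,b_j<p$ such that
\begin{equation}\label{nz}
w(\bar x^{a_1}\bar h^{b_1},\ldots,\bar x^{a_d}\bar h^{b_d})\neq0.
\end{equation}
Let $X_j\in u(L)$ be a product of $a_j$ of the $x_i$, with no index used twice in $X_1,\ldots,X_d$. Moving $h$ to the right by means of the commutation relations, we get
$$
0=w(X_1h^{b_1},\ldots,X_dh^{b_d})=\sum_\mu\mu\,P_\mu(h).
$$
Here $\mu$ runs over the products having one factor from each $B_i$ that was used, and the $P_\mu\in\F[T]$ have degree less than $dp$. By the PBW Theorem, $P_\mu(h)=0$ for every $\mu$.

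If $P_\mu\ne0$, then it is divisible by the minimal polynomial $m$ of $h$. This is a $p$-polynomial, so $m(\ad h)=0$. In case (a) we get $m(1)=0$, and so $T^p-T$ divides $m$. In case (b) the linear term of $m$ vanishes, and so $T^p$ divides $m$. Since $\bar h^p=\bar h$ in case (a) and $\bar h^p=0$ in case (b), we conclude that $P_\mu(\bar h)=0$ for all $\mu$.

The same rewriting is valid for the operators, with $x_i,z_i,h$ replaced by $\bar x,\bar z,\bar h$. It shows that the left-hand side of \eqref{nz} equals $\sum_\mu\bar\mu P_\mu(\bar h)=0$, a contradiction. \qed

\noindent{\sl Proof of Theorem \ref{env}.}
The sufficiency is clear. Suppose that $u(L)^+$ or $u(L)^-$ is Lie solvable. By Corollary \ref{free}, $u(L)$ satisfies a multilinear identity $h_1y_1h_2\cdots y_{m-1}h_m=0$, where the $h_i$ are copies of $f$ and $g$ in disjoint sets of variables. Both $f$ and $g$ take the value $e_{13}$ at $(e_{11},e_{12},e_{22},e_{23},e_{33})$, so this identity fails in the prime ring $M_3(\F)$. By Proposition \ref{solvL}, $u(L)$ is Lie solvable.

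If $u(L)^+$ is bounded Lie Engel, then so is $u(L)$, by Lemma \ref{power} and Proposition \ref{engL}. If $u(L)^+$ is Lie nilpotent, then $u(L)$ is both Lie solvable and bounded Lie Engel by the above. Hence it is Lie nilpotent, by Theorem \ref{rs}. \qed

\section{Concluding remarks}

None of the three ideals in Theorem \ref{plus} can be omitted. Let $\F$ be a field of characteristic not $2$. The algebra $M_2(\F)$ needs $I_2$ under the transpose and $I_3$ under the symplectic involution. Now let $E=E_0\oplus E_1$ be the Grassmann algebra over $\F$ on generators $e_1,e_2,\ldots$, and give $E\times E^{\rm op}$ the exchange involution. This ring is Lie nilpotent, but any $I_2$ and $I_3$ both contain its commutator ideal, which is not nilpotent.

\medskip
Part 2) of Theorem \ref{nileng} fails when $\F$ has characteristic zero. Let $M=E\otimes_{E_0}E$, with flip $\tau$, and define an algebra with involution $A=E\times M\times E$ by
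\begin{align*}
(a,m,b)(a',m',b')&=\big(aa',\,(a\otimes1)m'+(1\otimes b')m,\,b'b\big),\\
(a,m,b)^\ast&=(b,\tau m,a).
\end{align*}
Let $s=(a,m,a)$ be symmetric. Since $\gamma_3(E)=0$, the operator $(\ad s)^2$ maps $A$ into $M$. On $M$, the operator $\ad s$ is multiplication by $a_1\otimes1-1\otimes a_1$, where $a_1$ is the odd part of $a$. This element has cube zero, so $(\ad s)^5=0$. On the other hand, $\la A^+\ra$ contains $(0,1\otimes1,0)$ and $(z,0,-z)$, where $z=e_1e_2+\cdots+e_{2n-1}e_{2n}$. The adjoint action of the latter on $M$ is multiplication by $2z$, and $z^n\otimes 1\neq0$. As $n$ is arbitrary, $\la A^+\ra$ is not bounded Lie Engel.

\medskip
In Theorem \ref{env}, the statement about $u(L)^-$ does not extend to the other two properties, although it does for the principal involution \cite{Si}. Let $L$ have basis $h,x,y$, with
$$[h,x]=x,\quad [h,y]=-y,\quad [x,y]=0,\quad h^{[p]}=h,\quad x^{[p]}=y^{[p]}=0.$$
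Consider the linear involution of $u(L)$ which fixes $h$ and interchanges $x$ and $y$. Then $u(L)^-$ lies in the nilpotent ideal generated by $x$ and $y$, whereas $u(L)$ is not bounded Lie Engel. Theorem \ref{env} also fails for $p=2$, by the examples in \cite{Si}. We have not determined the structure of arbitrary rings with involution in which $2$ is not invertible.

\medskip
Finally, Smirnov \cite{Sm} proved that a Lie solvable algebra over a field of characteristic not $2$ has a solvable group of units. Theorem \ref{minus} yields the analogous result for the unitary group $\{u\in A\mid uu^\ast=u^\ast u=1\}$.

\begin{cor}
Let $A$ be an algebra with involution over a field of characteristic not $2$. If $A^-$ is Lie solvable, then the unitary group $G$ of $A$ is solvable.
\end{cor}
\Proof The group $1+N$ is nilpotent for every nilpotent ideal $N$. By Smirnov's theorem and the proof of Theorem \ref{minus}, we may therefore assume that $kak'=k'ak$ for all $a\in A$ and $k,k'\in K=A^-$. In particular, $K$ is commutative. For $u\in G$ put $\sigma_u(k)=uku^{-1}\in K$. Then
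$$\sigma_u(k)\,a\,k'=\sigma_u(k')\,a\,k=k\,a\,\sigma_u(k').$$
Applying this to $u$, $v$ and $uv$, we get $KA(\sigma_u\sigma_v-\sigma_v\sigma_u)(k')=0$. The elements $m\in K$ with $KAm=0$ generate a $\ast$-ideal of square zero, and modulo this ideal $G'$ centralizes $K$.

We now work in this quotient. Let $u,v\in G'$ have symmetric parts $s,t$. Then $s$ and $t$ centralize $K$, and $c=[u,v]=[s,t]\in K$. For $k\in K$ we have $tk\in K$, so $ck=[s,tk]=0$. For symmetric $a$ it follows that $cak=c(a\circ k)-cka=0$. Hence $cAK=0$, and the elements $c$ generate an ideal of square zero. Thus $G$ is metabelian modulo a nilpotent ideal. \qed

\end{document}
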